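# Reduced products of cardinals: true cofinalities, exact sizes and first functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah characterized $T_J(f)\ge\lambda$ by pcf when $J$ is $\aleph_1$-complete or $\lambda$ is closed under countable powers. We find the exact condition on $\lambda$ under which his characterization by finitely many cardinals per coordinate holds for all ideals. For an ultrafilter $D$ on $\kappa$ we get one cardinal per coordinate under a weaker hypothesis than his. We also determine for which regular $\lambda>2^\kappa$ the conclusion "true cofinality $\lambda$" can be strengthened to "$\lambda$-like". The answer depends on whether $D$ has a first function. Finally, from a measurable cardinal we obtain a model with a uniform nonregular ultrafilter that has no first function. In this model a question of Kanamori and a question of Shelah have negative answers.

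## Annotated Content

**§1. $T_J$ via pcf without $\aleph_0$-closure**

[We weaken the hypothesis in the equivalence (a)⇔(c)⇔(c)⁺ of [Sh:589, 1.4], and show that the new condition on $\lambda$ is necessary. It holds for every regular $\lambda$ between $2^\kappa$ and the next fixed point of the aleph function. Whether it always holds is a form of the cov vs. pp problem, which we do not settle.]

**§2. True cofinalities modulo an ultrafilter**

[If $|\prod f/D|\ge\lambda=\operatorname{cf}\lambda>2^\kappa$, then $\lambda=\operatorname{tcf}\prod h/D$ for some $h\le_D f$, provided a representation exists at one singular cardinal of countable cofinality. This strengthens [Sh:589, 1.5].]

**§3. The sizes of ultraproducts modulo $D$**

[We characterize in ZFC the regular $\lambda>2^\kappa$ with a $\lambda$-like ultraproduct. The sizes of ultraproducts from $2^\kappa$ on are exactly the cardinals $\nu=\nu^{<\operatorname{reg}(D)}$ if and only if $D$ has a first function.]

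**§4. A nonregular ultrafilter with no first function**

[Such an ultrafilter exists on $\kappa$ if adding a Cohen subset of $\kappa$ forces that $\kappa$ is measurable.]

## §1. $T_J$ via pcf without $\aleph_0$-closure

This section continues [Sh:506, §3] and [Sh:589, §1]; its goal is Theorem 1.3. Statements of [Sh:589] are quoted by their labels in the April 1998 arXiv source.

Throughout, $\kappa$ is infinite, $R$ is the class of regular cardinals above $2^\kappa$, and $\lambda\in R$. In this section $f:\kappa\to\mathrm{Ord}$ has values above $2^\kappa$. We use the following terms.

- A cardinal $\mu$ is *$\sigma$-closed* if $|\alpha|^\sigma<\mu$ for all $\alpha<\mu$. It is *$(<\theta)$-closed* if this holds for every $\sigma<\theta$.
- A set $\mathfrak a\subseteq R$ is *$\lambda$-small* if $|\mathfrak a|\le2^\kappa$ and $\operatorname{pcf}(\mathfrak a)\subseteq\lambda$.
- For an ideal $J$ on $\kappa$, $T_J(f)$ is the least size of a family $F\subseteq\prod f$ such that each member of $\prod f$ agrees with some member of $F$ on a $J$-positive set. This is $T^2_J(f)$ in [Sh:589].

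Restricting $J$ to a positive set cannot lower $T_J(f)$. If $\prod f$ contains $\lambda$ functions that pairwise differ $J$-almost everywhere, then $T_J(f)\ge\lambda$, since a single function agrees on a positive set with at most $2^\kappa$ of them.

**1.1 Fact.** Let $\mathfrak a\subseteq R$ with $|\mathfrak a|\le2^\kappa$. Let $K$ be a proper ideal on a set $S$ with $|S|\le\kappa$, and let $\tau_s\in R$ for $s\in S$.

1. $\mathfrak a$ is $\lambda$-small iff $\operatorname{cf}(\prod\mathfrak a,\le)<\lambda$.
2. $\prod\mathfrak a$ is $\lambda$-directed modulo the ideal of $\lambda$-small sets.
3. If $\mathfrak c\subseteq\operatorname{pcf}(\mathfrak a)$ and $|\mathfrak c|\le\kappa$, then $\operatorname{pcf}(\mathfrak c)\subseteq\operatorname{pcf}(\mathfrak a)$.
4. Let $S'\in K^+$ and $\mathfrak b=\{\tau_s:s\in S'\}$. If $\prod_s\tau_s/K$ is $\lambda$-directed, then $\mathfrak b$ is not $\lambda$-small. If it has true cofinality $\lambda$, then $\lambda\in\operatorname{pcf}(\mathfrak b)$.
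5. If $\prod_s\tau_s/K$ is $\lambda$-directed, then $\operatorname{tcf}\prod_s\tau'_s/K=\lambda$ for some $\tau'_s\le\tau_s$ in $R$.
6. If $K$ is $\aleph_1$-complete, $g:S\to\mathrm{Ord}$ has values above $2^\kappa$, and $T_K(g)\ge\lambda$, then there are $A\in K^+$ and $\lambda_s\le g(s)$ in $R$ with $\operatorname{tcf}\prod_{s\in A}\lambda_s/(K{\restriction}A)=\lambda$.

Parts (1)–(4) are basic pcf theory; see [Sh:g] or [AM]. For (4), and repeatedly below, note that the functions depending only on $\tau_s$ are cofinal in $\prod_s\tau_s$. For (5), take a $<_K$-increasing $\lambda$-sequence. It has an exact upper bound because $\lambda>2^\kappa$ [J, 24.10]. Pass to the cofinalities of its values; they are at most $2^\kappa$ only on a null set. Part (6) is [Sh:589, 1.1].

**1.2 Definition.** Let $\mu(\lambda)$ be the least $\mu$ with $\mu^{\aleph_0}\ge\lambda$.

1. $\lambda$ is *attained* if some countable subset of $R\cap(\mu(\lambda)+1)$ is not $\lambda$-small.
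2. $\lambda$ is *strongly attained* if there are $\lambda_n\le\mu(\lambda)$ in $R$ such that $\prod_{n<\omega}\lambda_n$ is $\lambda$-directed modulo the finite sets.

If $\lambda$ is $\aleph_0$-closed, then $\mu(\lambda)=\lambda$ and both properties hold trivially. Otherwise $\mu(\lambda)$ is an $\aleph_0$-closed cardinal of cofinality $\aleph_0$, strictly between $2^\kappa$ and $\lambda$.

**1.3 Theorem.** *$\lambda$ is attained if and only if, for every ideal $J$ on $\kappa$ and every $f$, the following are equivalent:*

- **(a)** *$T_{J\restriction A}(f{\restriction}A)\ge\lambda$ for some $A\in J^+$.*
- **(c)** *There are $A\in J^+$, positive integers $n_i$ for $i\in A$, cardinals $\lambda_{i,n}\le f(i)$ in $R$, and an ideal $J^*$ on $S=\{(i,n):i\in A,\ n<n_i\}$, such that $\prod\lambda_{i,n}/J^*$ is $\lambda$-directed and, for $B\subseteq A$,*
$$B\in J\iff\{(i,n)\in S:i\in B\}\in J^*.$$
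- **(c)⁺** *The same as (c), with $\operatorname{tcf}\prod\lambda_{i,n}/J^*=\lambda$.*

**1.4 Remark.** 1) The labels are those of [Sh:589, 1.4], where $J$ is $\aleph_1$-complete or $\lambda$ is $\aleph_0$-closed. Its clauses (b) and (b)⁺ are (c) and (c)⁺ with every $n_i=1$. We obtain those two clauses in 1.8 and, for ultrafilters, in 2.1, but not in the full generality of 1.3.

2\) We do not use the $\aleph_0$-closed case of [Sh:589, 1.4]. Its proof (1.3A there) finds a set that is positive for an auxiliary ideal $J'\subseteq J$, and we could not verify that this set can be taken $J$-positive.

The next lemma is a form of [Sh:506, 3.15]. The descending sequence in its proof comes from [Sh:589, 1.1].

**1.5 Lemma.** *Assume $\lambda$ is $\aleph_0$-closed and $T_J(f)\ge\lambda$. Then there are finite sets $u_i\subseteq R\cap(f(i)+1)$ such that*

$$\bigcup_{i\in B}u_i\text{ is not $\lambda$-small for any }B\in J^+.\tag{$*$}$$

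*Proof.* For large $\chi$, choose $N\prec(H(\chi),\in)$ with $f,\kappa,\lambda\in N$, $|N|<\lambda$, $N\cap\lambda\in\lambda$ and ${}^\omega N\subseteq N$. Every member of $N$ of size less than $\lambda$ is a subset of $N$. In particular $N$ contains all subsets of $\kappa$ and all partial functions from $\kappa$ to $2^\kappa$. Fix in $N$ a sequence of increasing cofinal maps $e_\alpha:\operatorname{cf}\alpha\to\alpha$, for $0<\alpha\le\sup f$.

Since $T_J(f)>|N|$, there is $x\in\prod f$ with $x{\restriction}B\notin N$ for all $B\in J^+$. We define $f=g_0\ge g_1\ge\dots\ge x$. Given $g_n$, put

$$C_n=\{i:x(i)<g_n(i)\},\qquad C'_n=\{i\in C_n:\operatorname{cf}g_n(i)>2^\kappa\}.$$

Call $B\subseteq\kappa$ *$n$-good* if $g_n{\restriction}B\in N$ and $\{\operatorname{cf}g_n(i):i\in B\cap C'_n\}$ is $\lambda$-small. For such $B$, by 1.1(1), $N$ includes a pointwise cofinal subset of $\prod_{i\in B\cap C'_n}g_n(i)$.

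Start with $y_0=x{\restriction}C'_n$. Given $y_m$, choose for each $n$-good $B$ a function $y_{m,B}\in N$ in this product with $y_{m,B}\ge y_m{\restriction}B$. Let $y_{m+1}$ be the pointwise supremum of $y_m$ and all the $y_{m,B}$, and finally let $y=\sup_m y_m$. Each supremum involves at most $2^\kappa$ functions, so it stays below $g_n$ on $C'_n$. For $n$-good $B$ we have

$$y{\restriction}(B\cap C'_n)=\sup_m y_{m,B}\in N.$$

Define $g_{n+1}(i)$ to be

- $y(i)$, if $i\in C'_n$;
- the least value of $e_{g_n(i)}$ that is at least $x(i)$, if $i\in C_n\setminus C'_n$;
- $g_n(i)$, if $i\notin C_n$.

The second case is determined by $g_n$ and a function into $2^\kappa$. Hence $g_{n+1}{\restriction}B\in N$ whenever $B$ is $n$-good.

We have $g_{n+1}<g_n$ on $C_n$. So each $i$ lies in only finitely many $C_n$, and $x=\min_n g_n$. Put
$$u_i=\{\operatorname{cf}g_n(i):n<\omega,\ i\in C'_n\}.$$
If $\bigcup_{i\in B}u_i$ is $\lambda$-small, then by induction $B$ is $n$-good for every $n$. Thus $x{\restriction}B\in N$, and so $B\in J$. ∎

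**1.6 Observation.** *For any $\lambda\in R$, finite sets $u_i\subseteq R\cap(f(i)+1)$ satisfying $(*)$ yield (c), with $\kappa\setminus A\in J$.*

*Proof.* Let $A=\{i:u_i\ne\emptyset\}$, and let $\langle\lambda_{i,n}:n<n_i\rangle$ list $u_i$. Put $S'\in J^*$ if $\{\lambda_{i,n}:(i,n)\in S',\ i\notin B\}$ is $\lambda$-small for some $B\in J$. Now apply $(*)$ and 1.1(2). ∎

*Proof of 1.3.* By 1.1(5), (c)⇔(c)⁺.

**(c)⇒(a).** Fix injections $e_i:\prod_{n<n_i}\lambda_{i,n}\to f(i)$. Given fewer than $\lambda$ members of $\prod_{i\in A}f(i)$, decode them using the $e_i$, with value zero where decoding is impossible. Let $z$ be a strict $J^*$-upper bound of the decoded functions. Then $i\mapsto e_i(z(i,\cdot))$ agrees with each of the given functions only on a set in $J$.

**(a)⇒(c), when $\lambda$ is attained.** Let $A$ witness (a). By 1.5, 1.6 and 1.1(6), we may assume that $\lambda$ is not $\aleph_0$-closed and that $J{\restriction}A$ is not $\aleph_1$-complete. Shrinking $A$, we may assume it is a disjoint union of sets $B_m\in J$, $m<\omega$.

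Let $\{\lambda_n:n<\omega\}$ witness that $\lambda$ is attained. The cardinal $\chi_n=(\lambda_n^{\aleph_0})^+$ is $\aleph_0$-closed and less than $\lambda$. Apply 1.5 and 1.6 to $\chi_n$ and $J{\restriction}A$, and then 1.1(5) and 1.1(4) to $\lambda_n$. This gives finite sets $v^n_i\subseteq R\cap(f(i)+1)$ such that

$$\lambda_n\in\operatorname{pcf}\Big(\bigcup_{i\in B}v^n_i\Big)\quad\text{for every $J$-positive }B\subseteq A.$$

For $i\in B_m$ put $u_i=\bigcup_{n\le m}v^n_i$. If $B\subseteq A$ is positive, so is $B\setminus\bigcup_{m<n}B_m$ for each $n$. Hence $\operatorname{pcf}(\bigcup_{i\in B}u_i)$ contains every $\lambda_n$. By 1.1(3), $(*)$ holds for $J{\restriction}A$, and 1.6 gives (c).

**Necessity.** Take $J=\{B\subseteq\kappa:B\cap\omega\text{ is finite}\}$ and $f$ constantly $\mu(\lambda)$. Coding the initial segments of $\omega$-sequences gives $\mu(\lambda)^{\aleph_0}\ge\lambda$ functions that pairwise differ almost everywhere. So (a) holds. If (c) holds, then by 1.1(4) the countable set $\{\lambda_{i,n}:i\in A\cap\omega,\ n<n_i\}$ witnesses that $\lambda$ is attained. ∎

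**1.7 Claim.** *Assume $\mu=\mu(\lambda)<\lambda$.*

1. *If $\mu<\aleph_\mu$, then $\lambda$ is attained.*
2. *If $\lambda$ is attained and $\lambda<\mu^{+\omega_1}$, then $\lambda$ is strongly attained.*
3. *If $\lambda=\mu^+$, then $\lambda$ is strongly attained.*

*Proof.* 1) For an $\aleph_0$-closed $\mu<\aleph_\mu$ of countable cofinality, $\mu^{\aleph_0}$ is the supremum of $\max\operatorname{pcf}(\mathfrak c)$ over countable sets $\mathfrak c$ of regular cardinals below $\mu$ [Sh:400a, 5.7]. There are fewer than $\mu$ such sets and $\lambda$ is regular. So one of them has $\max\operatorname{pcf}(\mathfrak c)\ge\lambda$. Discard its members that are at most $2^\kappa$.

2\) Let $\mathfrak c$ be a witness. Its $\lambda$-small subsets are generated by the sets bounded in $\mu$ together with the pcf generators for the countably many cardinals in $(\mu,\lambda)$. So some infinite subset of $\mathfrak c$ meets every $\lambda$-small set finitely. Apply 1.1(2).

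3\) Any increasing sequence from $R$ with limit $\mu$ works. ∎

**1.8 Conclusion.**

1. *If $\lambda$ is below the first fixed point of the aleph function above $2^\kappa$, then (a)⇔(c)⇔(c)⁺ for all $J$ and $f$.*
2. *If $\lambda$ is strongly attained and $\mu(\lambda)$ is $\kappa$-closed, then these are also equivalent to (b) and (b)⁺. This applies to every $\lambda\in R$ below $(2^\kappa)^{+\omega_1}$.*

*Proof.* Part (1) follows from 1.3 and 1.7.

For (2) it suffices to prove (a)⇒(b). If $\mu(\lambda)=\lambda$, then (a) forces $f\ge\lambda$ on a positive set, and the constant $\lambda$ works. Otherwise, as in the proof of 1.3, we may assume that $A$ is a disjoint union of sets $B_m\in J$. Let $\langle\lambda_n\rangle$ be as in 1.2(2). Since $\lambda_n^\kappa<\lambda$, we have $f\ge\lambda_n$ almost everywhere on $A$. Ignoring a null set, put
$$n(i)=\max\{n\le m:\lambda_n\le f(i)\}\quad\text{for }i\in B_m.$$
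Each set $\{i\in A:n(i)<n\}$ is null, so $\prod_{i\in A}\lambda_{n(i)}/(J{\restriction}A)$ is $\lambda$-directed.

The last assertion follows from 1.7, because $\nu^\kappa=\nu^{\aleph_0}$ for $2^\kappa\le\nu<(2^\kappa)^{+\omega_1}$. ∎

## §2. True cofinalities modulo an ultrafilter

In §§2–3, $D$ is an ultrafilter on $\kappa$ and $|g|_D=|\prod_{i<\kappa}g(i)/D|$. Let $\theta=\operatorname{reg}(D)$ be the least infinite cardinal such that no sequence of $\theta$ members of $D$ is point-finite.

Then $\theta\le\kappa^+$, and $\theta$ is regular. Indeed, suppose $\theta=\sum_{\varepsilon<\operatorname{cf}\theta}\theta_\varepsilon$ were singular. Intersecting the $\varepsilon$-th term of a point-finite sequence of length $\operatorname{cf}\theta$ with the terms of one of length $\theta_\varepsilon$ would give one of length $\theta$.

If $\theta=\aleph_0$, the ultrapower of the ordinals is well ordered and the theorems of §§2–3 are immediate. So we assume $\theta>\aleph_0$.

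**2.1 Theorem.** *Assume*

- **(a)** *$|f|_D\ge\lambda$, where $\lambda\in R$;*
- **(b)** *$\mu$ is the least cardinal with $\mu^\sigma\ge\lambda$ for some $\sigma<\theta$;*
- **(c)** *$\operatorname{cf}\mu>\aleph_0$, or $\lambda$ is strongly attained.*

*Then $\operatorname{tcf}\prod h/D=\lambda$ for some $h:\kappa\to R$ with $h\le_D f$.*

**2.2 Remark.** [Sh:589, 1.5] states this for $\aleph_0$-closed $\lambda$, where both alternatives in (c) hold. As in [Sh:589, §3], there is a consequence for depth. Under (a)–(c), if each Boolean algebra $B_i$ has an increasing sequence of length $f(i)$, then $\prod B_i/D$ has one of length $\lambda$.

The following lemma abstracts the argument of [Sh:589, 6.4].

**2.3 Lemma.** *Let $\mathcal I$ be a $\theta$-complete ideal of subsets of $X$, and let $u_i\subseteq X$ be finite for $i<\kappa$. There is $b\in\mathcal I$ such that, for every $b'\in\mathcal I$,*
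$$\{i:(u_i\setminus b)\cap b'=\emptyset\}\in D.$$

*Proof.* Otherwise there is an increasing sequence $\langle b_\xi:\xi<\theta\rangle$ in $\mathcal I$ such that each set $\{i:(u_i\setminus b_\xi)\cap b_{\xi+1}\neq\emptyset\}$ belongs to $D$. A point $i$ lies in at most $|u_i|$ of these sets, contradicting the definition of $\theta$. ∎

Call $h:\kappa\to X$ *$\mathcal I$-large* if $h[A]\notin\mathcal I$ for all $A\in D$. When $X=R$ and $\mathcal I$ consists of the $\lambda$-small sets, we say *$\lambda$-large*.

**2.4 Claim.**

1. *If $h$ is $\lambda$-large, then $K=\{B\subseteq\kappa:h[B]\text{ is $\lambda$-small}\}$ is an ideal disjoint from $D$, and $\prod h/K$ is $\lambda$-directed. In particular $|h|_D\ge\lambda$.*
2. *If $\lambda$ is $\sigma$-closed and $\sigma\le\kappa^+$, then a union of $\sigma$ many $\lambda$-small sets is $\lambda$-small.*
3. *If $\lambda$ is $(<\theta)$-closed and $|f|_D\ge\lambda$, then there is a $\lambda$-large $h\le_D f$.*

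*Proof.* Part (1) follows from 1.1(2). Part (2) follows from 1.1(1), since $\operatorname{cf}\prod\bigcup_\xi\mathfrak a_\xi\le\prod_\xi\operatorname{cf}\prod\mathfrak a_\xi$.

For (3), we may assume $f>2^\kappa$ everywhere. Take the sets $u_i$ from 1.5 for the ideal dual to $D$. By (2) we can apply 2.3 to the $\lambda$-small sets, obtaining $b$. By $(*)$, $u_i\setminus b\ne\emptyset$ for almost all $i$. Any $h$ choosing from these sets is $\lambda$-large. ∎

*Proof of 2.1.* By 2.4(1) and 1.1(5), it suffices to find a $\lambda$-large $h\le_D f$. If $\mu=\lambda$, use 2.4(3).

Otherwise $2^\kappa<\mu<\lambda$ and $\mu$ is $(<\theta)$-closed. The usual rules of exponentiation give $\sigma:=\operatorname{cf}\mu<\theta$ and $\mu^\sigma\ge\lambda$. We may assume $f\ge(2^\kappa)^+$ everywhere.

*Step 1. There are $\lambda_\xi\in R\cap\mu$, for $\xi<\sigma$, whose product is $\lambda$-directed modulo the bounded subsets of $\sigma$.*

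If $\sigma=\aleph_0$, then $\mu=\mu(\lambda)$ and this is assumption (c). If $\sigma>\aleph_0$, choose increasing cardinals $\mu_\xi=\mu_\xi^\sigma>2^\kappa$ with limit $\mu$. Coding initial segments gives $\mu^\sigma$ pairwise eventually different members of $\prod_\xi\mu_\xi$. Apply 1.1(6) to the bounded ideal, and reindex.

*Step 2. For each $\xi<\sigma$ there are $h_\xi:\kappa\to R$ with $h_\xi\le f$, and a $\theta$-complete ideal $K_\xi$ disjoint from $D$, such that $\operatorname{tcf}\prod h_\xi/K_\xi=\lambda_\xi$.*

Since $\theta$ is regular and exceeds $\operatorname{cf}\mu$, the cardinal $\chi_\xi=(\lambda_\xi^{<\theta})^+$ is below $\mu$. It is $(<\theta)$-closed. By 2.4(3) there is a $\chi_\xi$-large function below $f$; changing it on a null set, we make it at most $f$ everywhere. Now use 2.4(1), 2.4(2) and 1.1(5).

*Step 3. Combining the $h_\xi$.*

As $\sigma<\theta$, there are finite sets $w_i\subseteq\sigma$ such that each $\xi<\sigma$ belongs to almost all $w_i$. Let $\mathcal I$ consist of the subsets of $\sigma\times\kappa$ whose $\xi$-th section lies in $K_\xi$ for every $\xi$. Apply 2.3 to $\mathcal I$ and $u_i=w_i\times\{i\}$, obtaining $b$. Put

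$$q(i)=\max\{\xi\in w_i:(\xi,i)\notin b\},\qquad h(i)=h_{q(i)}(i),$$

with $\max\emptyset=0$. Each $\xi<\sigma$ belongs to the set defining $q(i)$ for almost all $i$. So $q\ge_D\xi$.

Given $A\in D$, let $Z=\{\xi:A\cap q^{-1}\{\xi\}\notin K_\xi\}$. Then
$$\{(q(i),i):i\in A,\ q(i)\notin Z\}\in\mathcal I.$$
By the choice of $b$, we have $q(i)\in Z$ for almost all $i$. Hence $Z$ is unbounded in $\sigma$.

By Step 1 and 1.1(4), $\{\lambda_\xi:\xi\in Z\}$ is not $\lambda$-small. By Step 2 and 1.1(4), it is included in $\operatorname{pcf}(h[A])$. By 1.1(3), $h[A]$ is not $\lambda$-small. ∎

## §3. The sizes of ultraproducts modulo $D$

A linear order is *$\lambda$-like* if it has size $\lambda$ and every element has fewer than $\lambda$ predecessors. For regular $\lambda$ this implies cofinality $\lambda$. Let

$$\operatorname{Spc}(D)=\Big\{\big|\textstyle\prod_{i<\kappa}\lambda_i/D\big|:\text{each }\lambda_i\text{ is a cardinal}\ge2^\kappa\Big\}.$$

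Shelah asked whether $\operatorname{Spc}(D)=\{\nu\ge2^\kappa:\nu^{<\theta}=\nu\}$ [Sh:666, Question 1.25].

Say that $D$ *has a first function* if the constant functions with values below $\theta$ have a $\le_D$-least upper bound in ${}^\kappa\mathrm{Ord}$. This bound may be the constant $\theta$. Put $\theta^*=\theta$ if $D$ has a first function, and $\theta^*=\theta^+$ otherwise. This is essentially $\operatorname{reg}''(D)$ of [Sh:589, 6.7]. If there is no first function, then $\theta\le\kappa$.

**3.1 Theorem.**

1. *For $\lambda\in R$, some $\prod g/D$ is $\lambda$-like if and only if $\lambda$ is $(<\theta^*)$-closed. In that case $g$ can be chosen with values in $R$, and $g\le_D f$ whenever $|f|_D\ge\lambda$.*
2. *Every $\nu=\nu^{<\theta^*}\ge2^\kappa$ belongs to $\operatorname{Spc}(D)$.*
3. *Every $\nu\in\operatorname{Spc}(D)$ satisfies $\nu=\nu^{<\theta^*}$, except possibly when $\theta^*=\theta^+$, $\operatorname{cf}\nu=\theta$, and $\nu>2^\kappa$ is $\theta$-closed but not $\kappa$-closed.*

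**3.2 Remark.** 1) The exception in (3) cannot occur if $\theta=\kappa$, or if the singular cardinal hypothesis holds. We do not know whether it can occur at all.

2\) [Sh:589, 6.6, 6.8] give the existence statements assuming closure under $\theta$-th powers, or assuming that the first function is the constant $\theta$. The last paragraph of our proof corresponds to [Sh:589, 6.10]. The second alternative in the next lemma is essentially [Sh:589, 6.5], and the method goes back to [Ka] and [Ke].

**3.3 Lemma.** *Assume*

- **(a)** *$\mathcal I$ is a $\theta$-complete ideal of subsets of a class $X$ of ordinals;*
- **(b)** *there is an $\mathcal I$-large function $f^*$;*
- **(c)** *$D$ has a first function, or $\mathcal I$ is $\theta^+$-complete.*

*Then there is a $\le_D$-least $\mathcal I$-large function.*

*Proof.* Suppose not. By induction on $\xi<\theta$ we choose $b_\xi\in\mathcal I$, a large function $f_\xi$, and $A_\xi\in D$ so that

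$$\varepsilon<\zeta,\quad i\in A_\varepsilon\cap A_\zeta,\quad f_\varepsilon(i)\notin\bigcup_{\xi\le\zeta}b_\xi\quad\Longrightarrow\quad f_\zeta(i)<f_\varepsilon(i).\tag{$\otimes$}$$

At stage $\xi$, let
$$u_i=\{f_\zeta(i):\zeta<\xi,\ i\in A_\zeta\}\setminus\bigcup_{\zeta<\xi}b_\zeta.$$
By $(\otimes)$, the ordinals $f_\zeta(i)$ occurring here decrease as $\zeta$ increases. So $u_i$ is finite. Take $b_\xi$ from 2.3. Then the function $m(i)=\min((u_i\setminus b_\xi)\cup\{f^*(i)\})$ is large. Choose a large $f_\xi<_D m$ and put $A_\xi=\{i:f_\xi(i)<m(i)\}$. This preserves $(\otimes)$.

Let $r_\varepsilon(i)$ be the least $\xi$ with $f_\varepsilon(i)\in b_\xi$, or $\theta$ if there is none. Since $f_\varepsilon$ is large and $\mathcal I$ is $\theta$-complete, $r_\varepsilon$ is above every constant less than $\theta$.

Let $\pi$ be the first function if there is one. Otherwise $\mathcal I$ is $\theta^+$-complete, so $r_\varepsilon=_D\theta$, and we let $\pi$ be the constant $\theta$. In both cases
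$$A'_\varepsilon=\{i\in A_\varepsilon:\varepsilon<\pi(i)\le r_\varepsilon(i)\}\in D.$$
If $\varepsilon<\zeta$ and $i\in A'_\varepsilon\cap A'_\zeta$, then $\zeta<r_\varepsilon(i)$, so $f_\zeta(i)<f_\varepsilon(i)$ by $(\otimes)$. Hence $\langle A'_\varepsilon:\varepsilon<\theta\rangle$ is point-finite, a contradiction. ∎

**3.4 Lemma.** *Assume*

- **(a)** *$D$ has no first function;*
- **(b)** *$\mu>2^\kappa$ is $\theta$-closed and $\operatorname{cf}\mu=\theta$;*
- **(c)** *$|f|_D>\mu$.*

*Then $|g|_D\ge\mu^\theta$ for some $g<_D f$.*

*Proof.* We have $\mu^{<\theta}=\mu$. Apply 2.4 with $\lambda=\mu^+$. It gives a $\theta$-complete ideal $K$ disjoint from $D$, and a $<_K$-increasing sequence $\langle x_\alpha:\alpha\le\mu\rangle$ with $x_\mu<_D f$.

Let $P$ be the set of $p:\kappa\to\theta+1$ such that $p^{-1}\{\xi\}\in K$ for all $\xi<\theta$. It contains the constant $\theta$ and is closed under pointwise minima of fewer than $\theta$ functions.

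$P$ has a $\le_D$-least member $p^*$. For otherwise we could build a pointwise nonincreasing sequence $\langle p_\zeta:\zeta<\theta\rangle$ in $P$ with $p_{\zeta+1}<_D p_\zeta$. The sets $\{i:p_{\zeta+1}(i)<p_\zeta(i)\}$ would then form a point-finite sequence.

The function $p^*$ is above all constants less than $\theta$. By (a), so is some $q:\kappa\to\theta$ with $q<_D p^*$. Then

$$\text{if }B_\xi\in K\text{ for all }\xi<\theta,\text{ then }i\notin B_{q(i)}\text{ for almost all }i.\tag{$\oplus$}$$

Indeed, $p(i)=\min(\{\xi:i\in B_\xi\}\cup\{\theta\})$ defines a member of $P$, so $q<_D p$.

Fix an injection $e:{}^{<\theta}\mu\to\mu$. For $\eta\in{}^\theta\mu$, put $y_\eta(i)=x_{e(\eta\restriction q(i))}(i)$. Applying $(\oplus)$ to $B_\xi=\{i:x_{e(\eta\restriction\xi)}(i)\ge x_\mu(i)\}$ gives $y_\eta<_D x_\mu$.

If $\eta\ne\eta'$, then for all large $\xi$ the set where $x_{e(\eta\restriction\xi)}$ and $x_{e(\eta'\restriction\xi)}$ agree lies in $K$. So $(\oplus)$ gives $y_\eta\ne_D y_{\eta'}$. Take $g=x_\mu$. ∎

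*Proof of 3.1.* We use the classical fact that if $g$ has infinite values and $\sigma<\theta$, then $|g|_D^{\,\sigma}=|g|_D$. To see this, take $w_i$ as in Step 3 of the proof of 2.1, and code $\langle x_\xi:\xi<\sigma\rangle$ by $i\mapsto\langle x_\xi(i):\xi\in w_i\rangle$.

We also use a standard computation:

$(\dagger)$ If $\theta\le\kappa$, and $\lambda\in R$ is $(<\theta)$-closed but not $\theta$-closed, then the least $\mu$ with $\mu^\theta\ge\lambda$ is less than $\lambda$ and satisfies 3.4(b).

Indeed $\mu>2^\kappa$, and $\mu$ is $\theta$-closed by minimality. So $\operatorname{cf}\mu\le\theta$ and $\mu^\theta=\mu^{\operatorname{cf}\mu}$, which forces $\operatorname{cf}\mu=\theta$.

1\) Suppose $\lambda$ is $(<\theta^*)$-closed. The constant $\lambda$ is $\lambda$-large. By 2.4(2) and 3.3 there is a least $\lambda$-large function $g$. By 2.4(1) and 2.4(3), $|f|_D\ge\lambda$ holds exactly when $g\le_D f$. So $\prod g/D$ is $\lambda$-like.

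Conversely, suppose $\prod g/D$ is $\lambda$-like. The cardinals $|g'|_D$ with $\omega\le g'<_D g$ include, for each $\alpha<\lambda$, one in $[|\alpha|,\lambda)$. By the classical fact, $\lambda$ is $(<\theta)$-closed. If there is no first function, $(\dagger)$ and 3.4 show that $\lambda$ is $\theta$-closed.

2\) By (1) there is a $\nu^+$-like ultraproduct. Some element $g'/D$ of it has exactly $\nu$ predecessors. Take $\lambda_i=|g'(i)|+2^\kappa$.

3\) Let $\nu=|f|_D\in\operatorname{Spc}(D)$. Then $\nu^{<\theta}=\nu$. Suppose there is no first function and $\nu<\nu^\theta$. Apply $(\dagger)$ to $\nu^+$, obtaining $\mu\le\nu$. By 3.4, $\mu=\nu$. It remains to show that $\nu$ is not $\kappa$-closed.

Suppose it is. Choose increasing cardinals $\nu_\xi=\nu_\xi^\kappa$, for $\xi<\theta$, with limit $\nu$. Then $f\ge_D\nu_\xi$ for each $\xi$. Therefore
$$p(i)=\min(\{\xi:\nu_\xi>f(i)\}\cup\{\theta\})$$
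is above all constants less than $\theta$, and so is some $q:\kappa\to\theta$ with $q<_D p$. As $\eta$ ranges over $\prod_\xi\nu_\xi$, the functions $i\mapsto\eta{\restriction}q(i)$ are distinct modulo $D$. At almost every $i$ they take at most $\nu_{q(i)}\le f(i)$ values. Hence $|f|_D\ge\prod_\xi\nu_\xi>\nu$, a contradiction. ∎

**3.5 Conclusion.** *$\operatorname{Spc}(D)=\{\nu\ge2^\kappa:\nu^{<\operatorname{reg}(D)}=\nu\}$ if and only if $D$ has a first function.*

*Proof.* If there is a first function, use 3.1(2) and 3.1(3). If there is none, let $\nu>2^\kappa$ be a strong limit cardinal of cofinality $\theta$. Then $\nu^{<\theta}=\nu$, but $\nu\notin\operatorname{Spc}(D)$ by 3.1(3). ∎

## §4. A nonregular ultrafilter with no first function

Kanamori [Ka] proved that a uniform ultrafilter on a regular $\kappa$ with no least unbounded function is $\sigma$-regular for all $\sigma<\kappa$. The remaining case, $\operatorname{reg}(D)=\kappa$, is his problem quoted at the end of [Sh:589]. We show that this case can occur.

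Two tools come from Jin and Shelah [JSh:626, §1]: filters defined from names for measures, and the finite intersection argument in Step 3. For the latter see also Huberich [H]. The additional ingredient is the sum operation in Step 1.

**4.1 Theorem.** *Assume that $\kappa$ is inaccessible and that adding a Cohen subset of $\kappa$ forces $\kappa$ to be measurable. Then there is a uniform ultrafilter $D$ on $\kappa$ with $\operatorname{reg}(D)=\kappa$ and no first function.*

**4.2 Remark.** The hypothesis holds for a Laver-indestructible supercompact cardinal. It is also consistent relative to a measurable cardinal. Start with GCH and $\kappa$ measurable, and force with the Easton iteration adding a Cohen subset to each inaccessible below $\kappa$; see [C].

*Proof of 4.1.* Force with $\mathbb C={}^{<\kappa}\kappa$, ordered by end extension, and identify a generic filter with the function $c:\kappa\to\kappa$ it adds. For $t\in\mathbb C$, the function $t^\frown c$ is generic too, and $V[t^\frown c]=V[c]$. Write $W^c$ for the value of a name $\dot W$. Fix a name $\dot U$ for a nonprincipal $\kappa$-complete ultrafilter on $\kappa$.

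We construct $D$ in $V$ on the set $I=\mathbb C$, which has size $\kappa$. A function $h:I\to\kappa+1$ is *unbounded modulo* a filter $F$ if $\{i:h(i)>\delta\}\in F$ for all $\delta<\kappa$. An ordinal $\gamma<\kappa$ is a *gap* for a set $H$ of such functions modulo $F$ if

$$\{i:h(i)\notin[\gamma,\delta]\text{ for all }h\in H\}\in F\quad\text{for every }\delta<\kappa.$$

This remains true when $\gamma$ or $F$ is increased.

*Step 1. A family of filters.*

A *system* is a pair $(\dot W,\rho)$ in $V$, with $\rho:I\to\mathbb C$, for which the following is forced: $W^c$ is a $\kappa$-complete ultrafilter on $I$ in $V[c]$, and it contains $\{i:c{\restriction}\xi\subseteq\rho(i)\}$ for every $\xi<\kappa$. Its filter is
$$F(\dot W)=\{A\subseteq I:\ \Vdash\check A\in\dot W\}.$$

In the *initial system*, $\rho$ is the identity and $W^c$ is the image of $U^c$ under $\xi\mapsto c{\restriction}\xi$. We use two operations on systems.

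- **Shift by $t\in\mathbb C$.** Put $W_t^c=W^{t^\frown c}$. Put $\rho_t(i)=s$ if $\rho(i)=t^\frown s$, and $\rho_t(i)=\emptyset$ if $\rho(i)$ does not extend $t$.
- **Sum.** Put
$$W_*^c=\big\{A:\{\beta<\kappa:A\in W^{\langle\beta\rangle^\frown c}\}\in U^c\big\}.$$
Define $\pi$ and $\rho_*$ by $\rho(i)=\langle\pi(i)\rangle^\frown\rho_*(i)$, with values $0$ and $\emptyset$ when $\rho(i)$ is empty.

Both operations yield systems. For the sum, the sequence $\langle W^{\langle\beta\rangle^\frown c}:\beta<\kappa\rangle$ belongs to $V[c]$ and consists of $\kappa$-complete ultrafilters there. Its $\beta$-th term contains $\{i:\pi(i)=\beta,\ c{\restriction}\xi\subseteq\rho_*(i)\}$ for every $\xi$.

A member of $F(\dot W)$ belongs to $W^d$ for every generic $d$. Hence $F(\dot W)$ is included in both $F(\dot W_t)$ and $F(\dot W_*)$.

Let $\mathcal Q$ be the set of filters of the systems obtained from the initial one by finitely many operations. Then $|\mathcal Q|\le\kappa$. The length function on $I$ is unbounded modulo the initial filter, hence modulo every member of $\mathcal Q$.

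*Step 2. Every $F=F(\dot W)\in\mathcal Q$ has the following properties.*

- **(i)** For each set $H$ of fewer than $\kappa$ functions, there is $F'\supseteq F$ in $\mathcal Q$ modulo which $H$ has a gap.
- **(ii)** There are $F'\supseteq F$ in $\mathcal Q$ and $\pi:I\to\kappa$, unbounded modulo $F'$, such that $\pi<_{F'}h$ for every $h$ that is unbounded modulo $F$.

For (i), work in $V[c]$. Modulo $W^c$, each $h\in H$ is either unbounded or constant with value below $\kappa$. By $\kappa$-completeness, any $\gamma<\kappa$ above these constant values is a gap modulo $W^c$. Take a condition $t$ forcing this for a particular $\gamma$, and let $F'=F(\dot W_t)$.

For (ii), take $F'=F(\dot W_*)$ and the function $\pi$ from the sum. If $h$ is unbounded modulo $F$, then
$$\{i:\pi(i)=\beta<h(i)\}\in W^{\langle\beta\rangle^\frown c}\quad\text{for every }\beta<\kappa.$$
So it is forced that, modulo $W_*^c$, the function $\pi$ is unbounded and below $h$.

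*Step 3. The ultrafilter.*

Call $\mathcal X\subseteq\mathcal Q$ *dense* if every member of $\mathcal Q$ is included in a member of $\mathcal X$. List $\mathcal Q$ as $\{F_\alpha:\alpha<\kappa\}$, and let $\mathcal Q_\delta=\{F_\alpha:\alpha<\delta\}$. For each dense $\mathcal X$, a closure argument gives $0<\delta(\mathcal X)<\kappa$ such that every member of $\mathcal Q_{\delta(\mathcal X)}$ is included in a member of
$$\mathcal Y(\mathcal X):=\mathcal X\cap\mathcal Q_{\delta(\mathcal X)}.$$

Suppose $\mathcal X_1,\dots,\mathcal X_n$ are dense, numbered so that $\delta(\mathcal X_1)\le\dots\le\delta(\mathcal X_n)$. We can successively choose $G_1\subseteq\dots\subseteq G_n$ with $G_k\in\mathcal Y(\mathcal X_k)$. The proper filter $G_n$ then includes each $\bigcap\mathcal Y(\mathcal X_k)$. Hence there is an ultrafilter $D$ on $I$ with

$$\bigcap\mathcal Y(\mathcal X)\subseteq D\quad\text{for every dense }\mathcal X.$$

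The length function is unbounded modulo $D$, so $D$ is uniform. Moreover:

$(\ddagger)$ *Every set $H$ of fewer than $\kappa$ functions has a gap modulo $D$.*

Indeed, by (i), the filters in $\mathcal Q$ modulo which $H$ has a gap form a dense set $\mathcal X$. Since $|\mathcal Y(\mathcal X)|<\kappa$, a single $\gamma$ is a gap modulo every member of $\mathcal Y(\mathcal X)$. It is then a gap modulo $D$.

*Step 4. $\operatorname{reg}(D)\le\kappa$.*

Let $\langle A_\xi:\xi<\kappa\rangle$ be point-finite. Let $h_n(i)$ be the $n$-th $\xi$ with $i\in A_\xi$, or $0$ if there is none. If $\gamma$ is a gap for $\{h_n:n<\omega\}$ modulo $D$, then $A_\gamma\notin D$.

*Step 5. Every $h:I\to\kappa+1$ unbounded modulo $D$ has an unbounded function strictly below it.*

Let $\mathcal X$ consist of those $F\in\mathcal Q$ for which there are $\gamma_F<\kappa$ and a function $\pi_F$, unbounded modulo $F$, with
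$$\{i:h(i)<\gamma_F\text{ or }\pi_F(i)<h(i)\}\in F.$$
This set is dense. Given a member of $\mathcal Q$, use (i) to extend it so that $\{h\}$ has a gap $\gamma$. Replace the values of $h$ below $\gamma$ by $\kappa$. The resulting function is unbounded modulo the extension, so (ii) applies to it.

Put $\mathcal Y=\mathcal Y(\mathcal X)$. By $(\ddagger)$, choose a gap $\gamma$ for $\{\pi_F:F\in\mathcal Y\}$ modulo $D$, with $\gamma\ge\gamma_F$ for all $F\in\mathcal Y$. Define
$$\pi(i)=\min\big((\{\pi_F(i):F\in\mathcal Y\}\cup\{\kappa\})\setminus\gamma\big).$$
Since $\gamma$ is a gap, $\pi$ is unbounded modulo $D$.

For each $F\in\mathcal Y$ we have $\pi\le_F\pi_F$, because $\pi_F\ge_F\gamma$. So the set
$$\{i:h(i)<\gamma\text{ or }\pi(i)<h(i)\}$$
belongs to every $F\in\mathcal Y$, and hence to $D$. As $h$ is unbounded, $\pi<_D h$.

*Step 6. $\operatorname{reg}(D)=\kappa$.*

By Step 5, $D$ is not $\aleph_1$-complete. If $\theta=\operatorname{reg}(D)<\kappa$, then the ideal of bounded subsets of $\kappa$ is $\theta^+$-complete. Lemma 3.3 would give a least unbounded function, contradicting Step 5. So $\operatorname{reg}(D)=\kappa$, and Step 5 says that $D$ has no first function. ∎

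**4.3 Conclusion.** *If a measurable cardinal is consistent, then it is consistent that there is a uniform ultrafilter $D$ on an inaccessible $\kappa$ with $\operatorname{reg}(D)=\kappa$, with no first function, and with*
$$\operatorname{Spc}(D)=\{\nu\ge2^\kappa:\nu^\kappa=\nu\}\subsetneq\{\nu\ge2^\kappa:\nu^{<\operatorname{reg}(D)}=\nu\}.$$
*In this model Kanamori's problem and [Sh:666, Question 1.25] both have negative answers.*

*Proof.* Combine 4.1, 4.2, 3.1 and 3.5. The exception in 3.1(3) is empty because $\theta=\kappa$. ∎
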